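# On Witt cancellation over monoid algebras and multigraded rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a Noetherian ring of dimension $d$ in which $2$ is invertible, and let $M$ be a commutative cancellative monoid. We prove that every quadratic space over $R[M]$ of Witt index at least $\max\{2,d+1\}$ is cancellative. This follows from a theorem on $\mathbb Z^r$-graded algebras in which the index is tested only at homogeneous primes. The bound is sharp. In characteristic two, no bound depending only on $d$ exists.

## 1. Introduction

A quadratic space $Q$ over a ring $A$ is *cancellative* if $Q\perp Q_1\cong Q'\perp Q_1$ implies $Q\cong Q'$. It has *Witt index at least $i$* if it has a hyperbolic summand $H(P)$ with $P$ projective of rank at least $i$ everywhere. Roy [16] proved that index at least $d+1$ suffices for cancellation over a Noetherian ring of dimension $d$ containing $1/2$.

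For algebras obtained by adjoining monomials to a base ring $R$, one expects only the dimension of $R$ to matter. Suslin and Kopeiko [17] studied orthogonal groups over polynomial rings, and Parimala [13] proved cancellation for spaces of large index over polynomial rings. Recently Jebasingh [7] obtained the bound $d+1$, where $d=\dim R\ge1$, for Noetherian rings $R\subset A\subset R[T]$ of dimension $d+1$ with $A_s=R_s[T]$ for some nonzerodivisor $s\in R$.

Monoid algebras are harder: they are usually singular and lack the changes of variables that produce monic polynomials. Gubeladze [6] overcame this for unimodular rows. The orthogonal version of his theorem is the following [1, Theorem 1.1].

**Theorem 1.1** (Basu–Mathew). *Let $R$ be Noetherian of dimension $d$ and let $M$ be a commutative, cancellative, torsion-free monoid. For $n\ge\max\{3,d+2\}$, the elementary orthogonal group of $H^n$ over $R[M]$ is transitive on isotropic unimodular vectors.*

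This gives cancellation only for the split space $H^{n-1}$. The general problem is the quadratic counterpart of Gubeladze's cancellation conjecture for projective modules, recalled in [6, §1].

**Question 1.2.** *Does Roy's theorem hold for arbitrary quadratic spaces over $R[M]$, with a bound depending only on $\dim R$?*

We know of no answer in the literature, even when $R$ is a field. We settle the question as follows. The group $\mathrm{EO}(Q,H)$ is Roy's elementary group, defined in §2.

**Theorem 1.3** (Corollary 4.4). *Let $R$ be Noetherian of dimension $d$ with $1/2\in R$. Let $A$ be either $R[M]$, for a commutative cancellative monoid $M$, or a $\mathbb Z^r$-graded $R$-subalgebra of $R[t_1^{\pm1},\dots,t_r^{\pm1}]$. If a quadratic space $Q$ over $A$ has Witt index at least $\max\{2,d+1\}$, then $\mathrm{EO}(Q,H)$ is transitive on the hyperbolic pairs of $Q\perp H$, and $Q$ is cancellative.*

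Here $M$ may have torsion and $A$ need not be Noetherian. Multi-Rees algebras and symbolic Rees algebras are included.

In fact, no global hyperbolic summand is needed. Let $A$ be a finitely generated $\mathbb Z^r$-graded $R$-algebra, with $R$ in degree zero. For a homogeneous prime $\mathfrak P$ lying over $\mathfrak p\subset R$, let $L(\mathfrak P)$ be the group generated by the degrees occurring in $A/\mathfrak P$. Put
$$\operatorname{cx}(\mathfrak P)=\operatorname{trdeg}_{R/\mathfrak p}(A/\mathfrak P)-\operatorname{rank}L(\mathfrak P),\qquad c(\mathfrak P)=\max\{1,\dim R/\mathfrak p\}+\operatorname{cx}(\mathfrak P).$$
Over a field, $\operatorname{cx}(\mathfrak P)$ is the complexity of the torus action on $V(\mathfrak P)$. Write $i_{\mathfrak P}(Q)$ for the Witt index of $Q$ over the residue field $k(\mathfrak P)$.

**Theorem 1.4** (Theorem 4.2). *Let $R$ be Noetherian with $1/2\in R$, and let $A$ be as in the preceding paragraph. If $i_{\mathfrak P}(Q)>c(\mathfrak P)$ for every homogeneous prime $\mathfrak P$, then the conclusions of Theorem 1.3 hold for $Q$.*

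The hypothesis on $2$ cannot be removed.

**Theorem 1.5** (Example 4.7). *Let $k$ be algebraically closed of characteristic two and let $n\ge2$. There is a non-cancellative quadratic space of Witt index at least $n-1$ over the polynomial ring in $2n$ variables over $k$.*

Section 2 contains the calculus of Eichler transformations, for forms that may be degenerate. Section 3 proves a relative transitivity theorem for homogeneous diagonal forms, by induction on the rank of the grading group. As in Gubeladze's pyramidal descent [6], monic elements are used to shrink the ring. The main new step is Lemma 3.1, which produces a monic coordinate by inserting large parameters into an elementary word. It lets us delete the generators of a graded ring one at a time, with no convex geometry or normality assumption.

Section 4 passes to arbitrary spaces by Lindel's method [9], applied after inverting a homogeneous element, as Garg and Gupta [4, Lemma 4.2] do for projective modules. It ends with the examples.

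We do not prove that the hypothesis of Theorem 1.4 forces $Q$ to split off a hyperbolic plane. We also do not treat the non-graded rings allowed in [7].

## 2. Preliminaries

Rings are commutative. For a quadratic module $(W,q)$ over $A$, put $b(x,y)=q(x+y)-q(x)-q(y)$. The module is a *space* if it is finitely generated projective and $b$ is nonsingular. The hyperbolic plane is $H=Ae\oplus Af$ with $q(ue+wf)=uw$. We write $\operatorname{Iso}(W)$ for the set of $x$ with $q(x)=0$ and $b(x,W)=A$. A *hyperbolic pair* consists of isotropic vectors $x,y$ with $b(x,y)=1$.

For $p$ isotropic and $v\perp p$, the Eichler transformation is the isometry
$$T(p,v)x=x+b(x,p)v-b(x,v)p-q(v)b(x,p)p.$$
It is additive in $v$. It satisfies $T(p,\lambda p)=1$ and $gT(p,v)g^{-1}=T(gp,gv)$ for every isometry $g$. If $p'\perp p$ is also isotropic, then $T(p,\lambda p')=T(p',-\lambda p)$. Additivity gives the following fact.

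**(2.1)** If $g=\prod T(p_i,v_i)$ and $g'=\prod T(p_i,v_i')$, then $g'g^{-1}$ is a product of conjugates of the $T(p_i,v_i'-v_i)$ by initial segments of $g$.

The group $\mathrm{EO}(Q,H)$ is generated by the $T(e,v)$ and $T(f,v)$ with $v\in Q$. Every hyperbolic pair $(e,y)$ in $Q\perp H$ has $y=T(e,v)f$ for some $v\in Q$. So transitivity on $\operatorname{Iso}(Q\perp H)$ implies transitivity on hyperbolic pairs, and this allows one to cancel $H$.

A *model* over $A$ is a free quadratic module
$$W=\langle\delta_1,\dots,\delta_h\rangle\perp H^n,\qquad q\Big(\sum z_j\varepsilon_j+\sum(u_ie_i+w_if_i)\Big)=\sum\delta_jz_j^2+\sum u_iw_i,$$
where $n\ge2$ and the $\delta_j$ need not be units. The letters $u_i,w_i$ always denote coordinates of the vector being moved. Let $W^{(i)}$ be the span of the basis vectors other than $e_i,f_i$. For an ideal $I$ we use the following notation.

- $\mathrm{EO}_i(I)$ is generated by the $T(e_i,v)$ and $T(f_i,v)$ with $v\in IW^{(i)}$.
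- $\mathrm{EO}(I)$ is generated by all the $\mathrm{EO}_i(I)$, and $\mathrm{EO}(W)=\mathrm{EO}(A)$.
- $\mathrm{EO}(W,I)$ is the normal closure of $\mathrm{EO}(I)$ in $\mathrm{EO}(W)$.
- $\operatorname{Iso}(W,I)=\operatorname{Iso}(W)\cap(e_1+IW)$.

Elementary transformations lift along surjections of rings.

A *root element* is a transformation $T(p,\lambda p')$ with $p\in\{e_i,f_i\}$ and $p'$ a basis vector of $W^{(i)}$. One example is
$$\tau_{ij}(\lambda)=T(f_j,\lambda e_i):\qquad u_i\mapsto u_i+\lambda u_j,\quad w_j\mapsto w_j-\lambda w_i.$$

For $v\in W^{(i)}$, the map $T(f_i,v)$ fixes $u_i$ and adds $u_iv$ to the $W^{(i)}$-component. So an isotropic vector with $u_1$ a unit can be moved to $u_1e_1$. Combining this with the $\tau_{ij}$ gives:

**(2.2)** If $x$ is isotropic and $n-1$ of the $u_i$ generate $A$, then $x\in\mathrm{EO}(W)e_1$.

The next four lemmas are variants of classical results [8, 10, 15, 17]. We prove them because our forms may be degenerate.

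**Lemma 2.1.** *Let $n\ge3$ and $\kappa=2^{\operatorname{rank}W}$.*

1. *$\mathrm{EO}(W,I^\kappa)\subset\mathrm{EO}_j(I)$ for every ideal $I$ and every $j$.*
2. *Let $A$ be a domain, $0\ne a\in A$, $g\in\mathrm{EO}(W_a)$ and $k\ge0$. Then $g\,\mathrm{EO}(a^NA)g^{-1}\subset\mathrm{EO}(a^kA)$ for all large $N$.*

*Proof.* Let $p\in\{e_i,f_i\}$ with $i\ne j$, and let $\lambda,\mu\in I$. Both $T(p,\lambda e_j)$ and $T(p,\lambda f_j)$ lie in $\mathrm{EO}_j(I)$. For $v\in W^{(i)}\cap W^{(j)}$ we have
$$T(f_j,\mu v)\,T(p,\lambda e_j)\,T(f_j,\mu v)^{-1}=T\big(p,\ \lambda e_j+\lambda\mu v-\lambda\mu^2q(v)f_j\big).$$
Hence $\mathrm{EO}(I^2)\subset\mathrm{EO}_j(I)$ for every $j$.

A root element $\gamma$ fixes $e_j$ and $f_j$ for some $j$, because $n\ge3$. It then normalizes $\mathrm{EO}_j(I)$, so
$$\gamma\,\mathrm{EO}(I^2)\gamma^{-1}\subset\mathrm{EO}(I).\tag{2.3}$$
If $\gamma$ is a root element over $A_a$ with $a^l\gamma W\subset W$, the same argument gives $\gamma\,\mathrm{EO}(a^{2(k+l)}A)\gamma^{-1}\subset\mathrm{EO}(a^kA)$. Induction on the length of $g$ proves (2).

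For (1), let $G(I)\supset\mathrm{EO}(I)$ be generated by all $T(\pi,v)$, where $\pi$ is isotropic with some $u_i$ or $w_i$ equal to $1$, and $v\in IW$ is orthogonal to $\pi$. Consider such a generator, say with $u_i=1$. Then $\pi=\eta e_i$, where $\eta=T(f_i,y)$ and $y\in W^{(i)}$. Therefore
$$T(\pi,v)=\eta\,T(e_i,v_0)\,\eta^{-1}\quad\text{for some } v_0\in IW^{(i)}.\tag{2.4}$$

Let $\gamma$ be a root element fixing $e_j,f_j$. We claim that $\gamma T(\pi,v)\gamma^{-1}\in G(I)$. This is clear if $j=i$. If $j\ne i$, then $W^{(i)}$ is spanned by isotropic vectors $\pi'$ with $u_j=1$ or $w_j=1$. So $T(e_i,v_0)$ is a product of elements $T(\pi',\lambda e_i)$ with $\lambda\in I$. The vector $\gamma\eta\pi'$ has the same $u_j,w_j$ as $\pi'$, which proves the claim.

Thus $\mathrm{EO}(W,I)\subset G(I)$. In (2.4), $\eta$ is a product of at most $\operatorname{rank}W-2$ root elements. Repeated use of (2.3) gives $G(I^\kappa)\subset\mathrm{EO}(I^2)\subset\mathrm{EO}_j(I)$. ∎

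**Lemma 2.2.** *Let $A$ be Noetherian. Suppose that its maximal ideals lie in finitely many locally closed subsets of $\operatorname{Spec}A$, each of dimension at most $k$. If $n\ge k+2$, then $\operatorname{Iso}(W)=\mathrm{EO}(W)e_1$.*

*Proof.* The ring $A$ and its quotients have the following property.

$(*)$ Given $a_1,\dots,a_l,a$ with $l>k$, there are $\lambda_i$ such that every maximal ideal containing all the $a_i+\lambda_ia$ contains $a$.

Indeed, choose the $\lambda_i$ successively by prime avoidance. In each of the given subsets, make $a_i+\lambda_ia$ avoid the generic points of the part of $D(a)$ on which the earlier elements vanish. The dimension of that part drops at each step. In particular, elementary matrices are transitive on unimodular rows of length $n$ over every quotient of $A$.

Let $x\in\operatorname{Iso}(W)$ and $\mathfrak a=(u_1,\dots,u_n)$. Choose $y\in\sum A\varepsilon_j$ such that $(w_1,\dots,w_n,b(x,y))$ is unimodular modulo $\mathfrak a$. The product $\prod T(f_i,-\lambda_iy)$ fixes the $u_i$ and replaces $w_i$ by $w_i+\lambda_ib(x,y)$ modulo $\mathfrak a$. By $(*)$ we can make $(w_1,\dots,w_n)$ unimodular modulo $\mathfrak a$. The $\tau_{ij}$ preserve $\mathfrak a$, so we can make this row congruent to $(0,\dots,0,1)$.

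Next apply $\prod_{i<n}\tau_{in}(\lambda_i)$, chosen by $(*)$ so that every maximal ideal containing $u_1,\dots,u_{n-1}$ contains $u_n$. We still have $w_n\equiv1\pmod{\mathfrak a}$, so $(u_1,\dots,u_{n-1},w_n)=A$. Finally, $T(e_n,\sum_{i<n}\mu_ie_i)$ replaces $u_i$ by $u_i+\mu_iw_n$ for $i<n$. Apply $(*)$ once more, and then (2.2). ∎

**Lemma 2.3.** *Let $A=C[X]$ with $C$ Noetherian local, and let $n\ge3$. If $x\in\operatorname{Iso}(W)$ has $u_2$ monic, then $x\in\mathrm{EO}(W)e_1$.*

*Proof.* Only finitely many maximal ideals contain $u_2$. Choose $\mu$ such that $w_2-\mu w_1$ avoids those among them that do not contain $w_1$. After adding $X^Nu_2$ to $\mu$, we may assume that $u_1+\mu u_2$ is monic. Apply $\tau_{12}(\mu)$.

The $W^{(1)}$-component of $x$ is now isotropic modulo $u_1$. It is also unimodular modulo $u_1$: otherwise some maximal ideal would contain $u_2$ and $w_2$ but not $w_1$. Apply Lemma 2.2 to $W^{(1)}$ over the semilocal ring $A/(u_1)$, and lift. We obtain $u_2\equiv1\pmod{u_1}$, and (2.2) applies. ∎

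**Lemma 2.4.** *Let $A=\bigoplus_{i\ge0}A_i$ be a graded domain and let $n\ge3$. Suppose that the $\delta_j$ are homogeneous of positive degree, and put $W_+=A_+W+\sum A\varepsilon_j$. Let $x\in e_1+W_+$ lie in $\mathrm{EO}(W_{\mathfrak m})e_1$ for every maximal ideal $\mathfrak m$ of $A_0$. Then $x=ge_1$, where $g$ is a product of $\mathrm{EO}(W)$-conjugates of generators $T(p,v)$ with $v\in W_+$.*

*Proof.* Let $\theta_Y$ multiply $A_i$ by $Y^{2i}$. Extend it semilinearly to $W$ by fixing the $e_i,f_i$ and sending $\varepsilon_j$ to $Y^{\deg\delta_j}\varepsilon_j$. Then $q(\theta_Yy)=\theta_Yq(y)$. Hence $\theta_Y(T(p,v)y)=T(p,\theta_Yv)\theta_Yy$ for $p\in\{e_i,f_i\}$. Put $x(Y)=\theta_Yx$, so that $x(1)=x$ and $x(0)=e_1$.

Let $\mathfrak c$ be the ideal of those $\alpha\in A_0$ such that $x(\lambda+\alpha\mu)\in\mathrm{EO}(W)x(\lambda)$ for all $\lambda,\mu\in A_0$. Given $\mathfrak m$, write $x=\prod T(p_i,v_i)e_1$ over $A_a$ with $a\in A_0\setminus\mathfrak m$. Then $x(Y)=g(Y)e_1$, where $g(Y)=\prod T(p_i,\theta_Yv_i)$. By (2.1) and Lemma 2.1(2),
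$$g(Y+a^NZ)\,g(Y)^{-1}\in\mathrm{EO}(W[Y,Z])$$
for large $N$. So $a^N\in\mathfrak c$. It follows that $\mathfrak c=A_0$.

We can therefore write $x=g_1e_1$ with $g_1=\prod T(p_i,v_i)$ over $A$. Applying $\theta_0$ shows that $g_0=\prod T(p_i,\theta_0v_i)$ fixes $e_1$. By (2.1), $g=g_1g_0^{-1}$ has the required form. ∎

We also use the following published results.

**(F1)** [11, Theorem 15.5] Let $R\subset A$ be Noetherian domains with $A$ finitely generated over $R$. If $\mathfrak P$ lies over $\mathfrak p$, then
$$\operatorname{ht}\mathfrak P+\operatorname{trdeg}_{R/\mathfrak p}A/\mathfrak P\le\operatorname{ht}\mathfrak p+\operatorname{trdeg}_RA.$$
In particular, $\dim A\le\dim R+\operatorname{trdeg}_RA$.

**(F2)** [8, IV.1.2] If $R$ is Noetherian, the localization $R\langle X\rangle$ of $R[X]$ at the monic polynomials has dimension $\dim R$.

**(F3)** (Gordan's lemma) If $A$ is a finitely generated $\mathbb Z^r$-graded $R$-algebra, then so is $\bigoplus_{\ell\in L'}A_\ell$ for every subgroup $L'\subset\mathbb Z^r$.

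**(F4)** (Karoubi, Ranicki; see [12]) For a regular ring $B$ containing $1/2$, the Witt groups satisfy $\operatorname{Witt}(B[t])=\operatorname{Witt}(B)$ and $\operatorname{Witt}(B[t^{\pm1}])=\operatorname{Witt}(B)\oplus\langle t\rangle\operatorname{Witt}(B)$.

**From now on $R$ is Noetherian and lies in degree zero, and all models have $n\ge3$.**

## 3. Elementary reduction of isotropic vectors over graded domains

This section proves the relative transitivity theorem for models. We first show how to obtain a monic coordinate. In the following lemma, $m$ need not be transcendental over $A'$.

**Lemma 3.1.** *Let $A=A'[m]$ be a domain. Let $\varphi=\Phi(m)\ne0$, where $\Phi\in A'[X]$ is monic of positive degree. Let $s\in A$ and $x\in\operatorname{Iso}(W,sA)$, and suppose that $x\in\mathrm{EO}_3(sA_\varphi)e_1$. Then there is $g\in\mathrm{EO}(\varphi A)$ such that the coordinates of $gx$ satisfy:*

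1. *$\varphi^ku_2=\Psi(m)$ for some $k\ge0$ and some monic $\Psi\in A'[X]$;*
2. *$(u_1,u_2,s)=A$.*

*Proof.* Write $x=\gamma_l\cdots\gamma_1e_1$. Here each $\gamma_i$ has the form $T(p,\lambda p')$ with $p\in\{e_3,f_3\}$, $p'$ a basis vector of $W^{(3)}$, and $\lambda\in sA_\varphi$. Such an element moves $e_1$ only if $p'=f_1$, and it moves $e_2$ only if $p'=f_2$. So each $\gamma_i$ fixes at least one of $e_1,e_2$.

Consider polynomials in $W_\varphi[Y]$, whose coefficients are vectors. The map $\tau_{21}(Y)$ takes a polynomial with leading coefficient $e_1$ to one of higher degree with leading coefficient $e_2$. The map $\tau_{12}(Y)$ does the reverse. If $\gamma_i$ fixes the leading coefficient of a polynomial, it preserves the leading term.

We can therefore choose $\beta_0,\dots,\beta_l\in\{1,\tau_{12}(Y),\tau_{21}(Y)\}$ successively so that
$$y(Y)=\beta_l\gamma_l\cdots\beta_1\gamma_1\beta_0e_1=Y^De_2+\text{lower terms},\qquad D\ge1.$$
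Substitute $Y=\varphi^N$. Then $y(\varphi^N)=gx$, where $g$ is a product of conjugates of the $\beta_i(\varphi^N)$ by elements independent of $N$. By Lemma 2.1(2), $g\in\mathrm{EO}(\varphi A)$ for large $N$.

We have $u_2=\varphi^{ND}+\sum_{i<D}a_i\varphi^{Ni}$, with $a_i\in A_\varphi$ independent of $N$. Choose $k$ and $\Psi_i\in A'[X]$ with $\varphi^ka_i=\Psi_i(m)$. For large $N$ the polynomial
$$\Psi=\Phi^{ND+k}+\sum_{i<D}\Psi_i\Phi^{Ni}$$
is monic. This proves (1).

For (2), let $\mathfrak m$ be a maximal ideal containing $s$. If $\varphi\in\mathfrak m$, then $gx\equiv x\equiv e_1\pmod{\mathfrak m}$. If $\varphi\notin\mathfrak m$, then all the $\gamma_i$ are trivial modulo $\mathfrak m$, so $(u_1,u_2)$ reduces to a column of a matrix in $\mathrm{SL}_2(A/\mathfrak m)$. In both cases $(u_1,u_2)\not\subset\mathfrak m$. ∎

The next lemma descends a vector to a birational subring. It is an orthogonal version of the descent of unimodular rows in [4, Lemma 3.3], which rests on Bhatwadekar and Roy [2, Lemma 4.1].

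**Lemma 3.2.** *Let $A'\subset A$ be domains and let $0\ne s\in A'$ satisfy $A'_s=A_s$. Let $W'$ be a model over $A'$, put $W=W'\otimes A$, and let $I\subset A$ be an ideal containing $s$. Suppose that $x\in\operatorname{Iso}(W,I)$ and that $(u_1,u_2)A$ meets $1+sA'$. Then some element of $\mathrm{EO}(W,I)$ moves $x$ into $\operatorname{Iso}(W',sA')$.*

*Proof.* For every $\sigma=1-s\alpha$ with $\alpha\in A'$, we have
$$A=sA'+\sigma A,\qquad \big(a\in A,\ \sigma a\in A'\big)\Longrightarrow a\in A'.\tag{3.1}$$
Both statements follow from $a=(1-(s\alpha)^N)a+(s\alpha)^Na$ with $N$ large.

Take such a $\sigma$ in $(u_1,u_2)A$. By (3.1) there are $\alpha_1,\alpha_2\in A$ with
$$\sigma':=u_3+\alpha_1u_1+\alpha_2u_2\in1+sA'.$$
After replacing $(\alpha_1,\alpha_2)$ by $(\alpha_1+\alpha_2u_2,\ \alpha_2-\alpha_2u_1)$, we may assume that $\alpha_2\in I$. Then $\alpha_1\equiv1\pmod I$. Apply $\tau_{31}(\alpha_1)\tau_{32}(\alpha_2)$. Now $u_3=\sigma'$ and $x\equiv e_1+e_3\pmod I$.

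Let $x'$ be the $W^{(3)}$-component of $x$. By (3.1), there is $v\in W^{(3)}$ with $x'+\sigma'v\in sW'$. Necessarily $v\equiv-e_1\pmod I$. Apply $T(f_3,v)$. Isotropy now gives $\sigma'w_3\in sA'$. Hence $w_3\in A'$ by (3.1), and then $w_3\in sA'$. So the new vector lies in $e_3+sW'$. It is unimodular in $W'$, because it is unimodular both modulo $s$ and over $A'_s=A_s$.

The total transformation lies in $\mathrm{EO}(W,I)\,\omega$, where $\omega=\tau_{13}(-1)\tau_{31}(1)$. The element $\omega$ preserves $W'$ and takes $e_1$ to $e_3$. Applying $\omega^{-1}$ finishes the proof, since $\mathrm{EO}(W,I)$ is normal. ∎

Take $A'=A$ and $I=sA$ in Lemma 3.2, with $s^N$ in place of $s$. The element $1-(1-u_1)^N$ verifies the hypothesis, and we obtain:

**(3.2)** Over a domain, $\mathrm{EO}(W,sA)$ moves each vector of $\operatorname{Iso}(W,sA)$ into $\operatorname{Iso}(W,s^NA)$, for any $N\ge1$.

We can now prove the main result of this section.

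**Theorem 3.3.** *Let $A\supset R$ be a finitely generated domain graded by $L\cong\mathbb Z^r$. Let $s\ne0$ be a homogeneous element such that $A_s$ has a unit in every degree. Let $W$ be a model whose $\delta_j$ are nonzero and homogeneous. Put*
$$c=\max\{1,\dim R\}+\operatorname{trdeg}_RA-r.$$
*If $n\ge c+2$, then $\operatorname{Iso}(W,sA)=\mathrm{EO}(W,sA)e_1$.*

*Proof.* Put $J=sA$ and let $x\in\operatorname{Iso}(W,J)$. By (F1) and (F3), replacing $R$ by $A_0$ does not increase $c$. So assume that $R=A_0$. We use induction on $r$.

Let $r=0$. The ring $A\times_{A/J}A$ is Noetherian of dimension $\dim A\le c$, and $(x,e_1)$ is isotropic and unimodular over it. Lemma 2.2 gives elementary words $g,g'$ over $A$, congruent letter by letter modulo $J$, with $ge_1=x$ and $g'e_1=e_1$. By (2.1), $gg'^{-1}\in\mathrm{EO}(W,J)$, as required. From now on let $r\ge1$.

**Step 1: a small subring.** Choose a homogeneous $s_1\in J$ of nonzero degree that is a unit in $A_s$. Choose a basis $\ell_1,\dots,\ell_r$ of $L$ such that $\deg s_1$ is a positive multiple of $\ell_1$. Let $t_i\in A_s$ be a unit of degree $\ell_i$. Then $A_s=B[t_1^{\pm1},\dots,t_r^{\pm1}]$, where $B=(A_s)_0$. By (F3), $B$ is generated over $R$ by finitely many elements $\xi_j$.

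For large $N$, the elements
$$s_1,\qquad s_1^Nt_1^{\pm1},\qquad s_1^N\xi_j$$
lie in $J$, and their degrees are positive multiples of $\ell_1$. Let $B'$ be the $R$-algebra they generate. We may assume that the elements $X_i=s_1^Nt_i$, for $i\ge2$, also lie in $J$. Put
$$\Theta=B'[X_2,\dots,X_r],\qquad s'=s_1X_2\cdots X_r.$$
Then $\Theta$ is a polynomial ring over $B'$, and $\Theta_{s'}=A_{s'}=A_s$.

Grade $\Theta$ by the $\ell_r$-coordinate of the degree. This grading is nonnegative, and $s'\in\Theta_+\subset J$. Its degree-zero part is $R$ if $r=1$, and it is $C=B'[X_2,\dots,X_{r-1}]$ if $r\ge2$.

Fix $k\ge1$ such that all $s'^{2k}\delta_j$ lie in $\Theta_+$. For a ring $\Theta\subset\Lambda\subset A$, let $W_\Lambda\subset W$ be the $\Lambda$-span of the vectors $e_i$, $f_i$ and $s'^k\varepsilon_j$. It is a model over $\Lambda$.

The element $s'$ divides a power of $s$. By (3.2) we may therefore assume that $x=e_1+s'y$, where the coordinates of $y$ in the new basis lie in $J$. Let $m_1,\dots,m_l\in J$ be the homogeneous components of nonzero degree of these coordinates. Put $\Lambda_i=\Theta[m_1,\dots,m_i]$. Then $x\in\operatorname{Iso}(W_{\Lambda_l},s'\Lambda_l)$, since $x$ is unimodular modulo $s'$ and after inverting $s'$.

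**Step 2: the induction hypothesis.** Let $\Lambda$ be one of the $\Lambda_i$, and let $m\in\Lambda$ be a nonzero homogeneous element of nonzero degree. We claim the following.

> Each vector of $\operatorname{Iso}(W_\Lambda,s'\Lambda)$ can be moved by $\mathrm{EO}(W_\Lambda,s'\Lambda)$ into $\mathrm{EO}_3(s'\Lambda_\varphi)e_1$, for some $\varphi=\Phi(m)$ with $\Phi\in R[X]$ monic and $\Phi(0)=0$.

By (3.2), we may assume that the vector is congruent to $e_1$ modulo $s'^\kappa$. Let $S$ be the set of monic polynomials in $m$ over $R$. The element $m$ is transcendental over $R$. The domain $S^{-1}\Lambda$ is finitely generated over $R\langle m\rangle$ and is graded by
$$L/(L\cap\mathbb Q\deg m)\cong\mathbb Z^{r-1}.$$
It has a unit in every degree once $s'$ is inverted. The rank and the transcendence degree have both dropped by one, so $c$ is unchanged by (F2).

By induction, the vector lies in $\mathrm{EO}(S^{-1}W_\Lambda,\,s'^\kappa S^{-1}\Lambda)e_1$. By Lemma 2.1(1), it lies in $\mathrm{EO}_3(s'S^{-1}\Lambda)e_1$. Taking a common denominator divisible by $m$ proves the claim.

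**Step 3: deleting generators.** Suppose that $x\in\operatorname{Iso}(W_{\Lambda_i},s'\Lambda_i)$ with $i\ge1$, and put $I=J\cap\Lambda_i$. Apply Step 2 with $m=m_i$, and then Lemma 3.1 with $A'=\Lambda_{i-1}$. Since $s',\varphi\in I$, these moves lie in $\mathrm{EO}(W_{\Lambda_i},I)$.

The ring $\Lambda_i/(u_1,u_2)$ is now integral over $\Lambda_{i-1}$, and $s'$ is invertible in it. So $s'$ is already invertible in the image of $\Lambda_{i-1}$. In other words, $(u_1,u_2)\Lambda_i$ meets $1+s'\Lambda_{i-1}$. Lemma 3.2 then moves $x$ into $\operatorname{Iso}(W_{\Lambda_{i-1}},s'\Lambda_{i-1})$.

All these moves lie in $\mathrm{EO}(W,J)$. After $l$ repetitions we have $x\in\operatorname{Iso}(W_\Theta,s'\Theta)$.

**Step 4: the ring $\Theta$.** We have $(W_\Theta)_+\subset JW$. By Lemma 2.4, it suffices to move $x$ to $e_1$ after localizing at each maximal ideal $\mathfrak m$ of the degree-zero part of $\Theta$.

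Suppose that $r\ge2$, so that $\Theta=C[X_r]$. Step 2 with $m=X_r$, followed by Lemma 3.1, makes $u_2$ monic in $X_r$. Lemma 2.3 then applies over $C_{\mathfrak m}[X_r]$.

Suppose that $r=1$. We use Plumstead's decomposition of the spectrum [14], as in [4, Lemma 3.1]. If $R_{\mathfrak m}$ is a field, then $\dim\Theta_{\mathfrak m}=\operatorname{trdeg}_RA\le c$. Otherwise choose $0\ne a\in\mathfrak m$. By (F1), both $\Theta_{\mathfrak m}/(a)$ and $\Theta_{\mathfrak m}[1/a]$ have dimension at most
$$\dim R-1+\operatorname{trdeg}_RA\le c.$$
In either case Lemma 2.2 applies. ∎

## 4. Transitivity of $\mathrm{EO}(Q,H)$ and cancellation

Except in Example 4.7, we now assume that $2$ is invertible. We first show that an arbitrary space of large index is generically a homogeneous model.

**Lemma 4.1.** *Let $F$ be a field and let $Q$ be a quadratic space over $F[t_1^{\pm1},\dots,t_r^{\pm1}]$. Suppose that its Witt index over $F(t_1,\dots,t_r)$ is $i\ge2$. Then $Q\cong\langle\delta_1,\dots,\delta_h\rangle\perp H^i$, where the $\delta_j$ are homogeneous units.*

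*Proof.* By (F4), $Q$ is Witt equivalent to $D=\perp_{\epsilon\in\{0,1\}^r}t^\epsilon D_\epsilon$, where the $D_\epsilon$ are anisotropic diagonal forms over $F$. The form $D$ is anisotropic over $F(t_1,\dots,t_r)$. Indeed, on polynomial vectors the nonzero summands have lexicographic leading exponents that are distinct modulo $2$.

Projective modules over the Laurent polynomial ring are stably free. Hence $Q\perp H^a\cong D\perp H^{a+i}$ for some $a\ge0$. As long as $a\ge1$, we have $a+i\ge3$. Theorem 3.3, with $R=F$ and $s=1$, then lets us cancel one hyperbolic plane. ∎

**Theorem 4.2.** *Let $A$ be a finitely generated $\mathbb Z^r$-graded $R$-algebra. Let $Q$ be a quadratic space over $A$ with $i_{\mathfrak P}(Q)>c(\mathfrak P)$ for every homogeneous prime $\mathfrak P$. Then $\mathrm{EO}(Q,H)$ is transitive on $\operatorname{Iso}(Q\perp H)$ and on hyperbolic pairs. Consequently*
$$\mathrm O(Q\perp H)=\mathrm{EO}(Q,H)\,\mathrm O(Q),$$
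*and $Q$ is cancellative.*

*Proof.* Let $x\in\operatorname{Iso}(Q\perp H)$. We move $x$ to $e$. The hypothesis passes to homogeneous quotients. By Noetherian induction, we may assume that $A\ne0$ and that $x$ can be made congruent to $e$ modulo any given nonzero homogeneous ideal. Choose a homogeneous $y\ne0$ whose annihilator is a homogeneous prime $\mathfrak P$.

**Case 1: $y\in\mathfrak P$.** Then $y^2=0$. Make $x\equiv e\pmod y$. Its $e$-coordinate is then a unit, so we can move $x$ to $(1+\nu)e$ with $\nu\in yA$.

Let $u$ be a unit and $v,v'\in Q$. The $e$-coordinate of $T(e,\nu v')T(f,v)(ue)$ is the unit $u(1-\nu b(v,v'))$. So $ue$ can be moved to $u(1-\nu b(v,v'))e$. Since $Q$ is nonsingular of positive rank everywhere, we can write $1=\sum b(v_j,v_j')$. Applying these moves in turn takes $(1+\nu)e$ to $(1+\nu)(1-\nu)e=e$.

**Case 2: $y\notin\mathfrak P$.** Then $yA\cap\mathfrak P=0$. Let bars denote reduction modulo $\mathfrak P$, and grade $\bar A$ by $L=L(\mathfrak P)$. Inverting all nonzero homogeneous elements of $\bar A$ gives a Laurent polynomial ring $F[L]$ over a field.

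By Lemma 4.1, there is a homogeneous $s\in yA\setminus\mathfrak P$ such that $\bar A_s$ has a unit in every degree and
$$\bar Q_s\cong\langle\delta_1,\dots,\delta_h\rangle\perp H^{n-1},\qquad n\ge c(\mathfrak P)+2.$$
After rescaling the basis, we may take the $\delta_j$ to be nonzero homogeneous elements of $\bar A$. Let $Q'\subset\bar Q_s$ be the $\bar A$-span of this basis. Then $W'=Q'\perp H$ is a model with $(e_1,f_1)=(e,f)$. Choose $k\ge1$ such that
$$s^kQ'\subset s\bar Q,\qquad s^k\bar Q\subset Q'.$$

Make $x\equiv e\pmod{s^{k+\kappa k}}$, with $\kappa=2^{\operatorname{rank}W'}$. Then $\bar x\in\operatorname{Iso}(W',s^{\kappa k}\bar A)$. By Theorem 3.3 and Lemma 2.1(1), we have $\bar x=\bar ge$, where $\bar g$ is a product of transformations $T(e,v)$ and $T(f,v)$ with $v\in s^kQ'\subset s\bar Q$.

Lift each such $v$ to $sQ$. This gives $g\in\mathrm{EO}(Q,H)$ such that $g^{-1}x-e$ vanishes modulo $s$ and modulo $\mathfrak P$. Since $sA\cap\mathfrak P=0$ and $Q$ is projective, $g^{-1}x=e$.

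Transitivity on hyperbolic pairs follows, and so does the factorization of $\mathrm O(Q\perp H)$. Finally, suppose that $Q\perp Q_1\cong Q'\perp Q_1$. The space $Q_1\perp(-Q_1)$ is hyperbolic, so $Q_1$ is a summand of some $H^a$. Hence $Q\perp H^a\cong Q'\perp H^a$. Each space $Q\perp H^j$ satisfies the hypothesis, so the planes can be cancelled one at a time. ∎

The numbers $c(\mathfrak P)$ are bounded by their values at the minimal primes.

**Lemma 4.3.** *If $\mathfrak P_0\subset\mathfrak P$ are homogeneous primes, then $c(\mathfrak P)\le c(\mathfrak P_0)$.*

*Proof.* We may assume that $\mathfrak P_0=0$ and $R\subset A$. The finitely generated algebra $A'=\bigoplus_{\ell\in L(\mathfrak P)}A_\ell$ maps onto $A/\mathfrak P$, with kernel $\mathfrak P'$ say. Also
$$\operatorname{trdeg}_RA'\le\operatorname{cx}(0)+\operatorname{rank}L(\mathfrak P).$$
By (F1), $\operatorname{cx}(\mathfrak P)\le\operatorname{cx}(0)+\operatorname{ht}\mathfrak p-\operatorname{ht}\mathfrak P'$. This proves the lemma when $\mathfrak p=0$. Otherwise $\operatorname{ht}\mathfrak P'\ge1$, and
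$$c(\mathfrak P)\le\dim R/\mathfrak p+\operatorname{ht}\mathfrak p+\operatorname{cx}(0)\le c(0).\qquad∎$$

We can now answer Question 1.2.

**Corollary 4.4.** *Let $\dim R=d$. Let $A$ be $R[M]$, with $M$ commutative and cancellative, or a $\mathbb Z^r$-graded $R$-subalgebra of $R[t_1^{\pm1},\dots,t_r^{\pm1}]$. The conclusions of Theorem 4.2 hold for every quadratic space over $A$ of Witt index at least $\max\{2,d+1\}$.*

*Proof.* The decomposition $Q=Q_0\perp H(P)$ and a given vector of $\operatorname{Iso}(Q\perp H)$ are defined over a finitely generated subalgebra of the same type. The lower bound on the rank of $P$ holds there too, since it is the vanishing of a Fitting ideal. So we may assume that $A$ is finitely generated. It suffices to show that $c(\mathfrak P)\le\max\{1,d\}$ for every homogeneous prime $\mathfrak P$.

If $A=R[M]$, grade it by $\operatorname{gp}(M)$ modulo torsion. Two monomials of the same degree have a common power. Hence $\operatorname{cx}(\mathfrak P)=0$ for every homogeneous prime.

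In the other case, each minimal prime $\mathfrak P_0$ of $A$ is contracted from the Laurent polynomial ring. So $A/\mathfrak P_0$ is a graded subalgebra of $(R/\mathfrak p_0)[t_1^{\pm1},\dots,t_r^{\pm1}]$ for some prime $\mathfrak p_0$ of $R$, and $\operatorname{cx}(\mathfrak P_0)=0$. Now apply Lemma 4.3. ∎

On an affine cone, the index can be read off at the vertex.

**Corollary 4.5.** *Let $k$ be algebraically closed of characteristic not two. Let $A$ be a finitely generated $\mathbb Z^r$-graded domain over $k$ of complexity $\rho=\operatorname{cx}(0)$. Suppose that $A$ also has a nonnegative grading with degree-zero part $k$. Then every quadratic space over $A$ of rank at least $2\rho+4$ is cancellative.*

*Proof.* Pull $Q$ back along the map $A\to A[Y]$ that multiplies the elements of degree $i$, in the nonnegative grading, by $Y^i$. Applying (F4) over $k(\mathfrak P)[Y]$ shows that $Q\otimes k(\mathfrak P)$ is extended from $k$. So $i_{\mathfrak P}(Q)\ge\rho+2$. On the other hand, $c(\mathfrak P)\le\rho+1$ by Lemma 4.3. ∎

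We finish by showing that the hypotheses of Corollary 4.4 are needed.

**Example 4.6.** Neither term in $\max\{2,d+1\}$ can be lowered.

(a) Let $R$ be the coordinate ring of the real sphere of even dimension $d\ge2$, and let $P$ be its tangent module. Then $H(P)\perp H\cong H^d\perp H$. An isometry $H(P)\cong H^d$ over $R[M]$ would specialize to one over $R$. Comparing maximal positive definite subbundles would then trivialize the tangent bundle, which is impossible. So index $d$ is not enough.

(b) Let $A=\mathbb C[t^2,t^3]$, so that $d=0$ and $\operatorname{Pic}A\cong(\mathbb C,+)$. Let $P$ be a nontrivial invertible module. Since $\dim A=1$, we have $P^{\otimes2}\oplus A\cong P\oplus P$ and $P\oplus P^*\cong A^2$. Hence
$$H(P^{\otimes2})\perp H\cong H(P)\perp H(P)\cong H(P)\perp H(P^*)\cong H\perp H.$$
But $H(P^{\otimes2})\not\cong H$, because the two isotropic lines of $H$ are free. So index one is not enough.

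**Example 4.7.** Let $k$ be algebraically closed of characteristic two and let $n\ge2$. Put
$$A=k[X_1,\dots,X_n,Y_1,\dots,Y_n],\qquad \phi=\sum X_iY_i.$$
Let $N$ be the nonsingular binary form $\xi^2+\xi\eta+\phi\eta^2$. We claim that $N\perp H^{n-1}$ is not cancellative.

In $N\perp H^n$, consider the vector
$$x=(0,1)+\sum(X_ie_i+Y_if_i).$$
It is isotropic and pairs to $1$ with $(1,0)$, so it belongs to a hyperbolic pair. If $N\perp H^{n-1}$ were cancellative, some isometry $g$ would take $e_1$ to $x$.

Pass to $U=\operatorname{Spec}A[Z]/(Z^2+Z+\phi)$. Over $U$, the form $N$ becomes $aa'$, where $a=\xi+Z\eta$ and $a'=\xi+(Z+1)\eta$. The vector $x$ defines a map from $U$ to the split quadric
$$\mathcal Q=\Big\{aa'+\sum u_iw_i=0\Big\}\subset\mathbb P^{2n+1}.$$
This map is an isomorphism onto the complement of the smooth hyperplane section $\mathcal Q'=\{a+a'=0\}$.

The isometry $g$ would factor this open immersion through a connected component of $\mathrm O_{2n+2}$. The Chow groups of such a component are torsion in positive codimension [5]. So the restriction $\mathrm{CH}^n(\mathcal Q)\to\mathrm{CH}^n(U)$ would have torsion image.

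However, $\mathrm{CH}^n(\mathcal Q)\cong\mathbb Z^2$ and $\mathrm{CH}^{n-1}(\mathcal Q')\cong\mathbb Z$ by [3, §68]. The kernel of the restriction is the image of the latter group, so the restriction has image of positive rank. This contradiction proves the claim, and with it Theorem 1.5.

## References

1. R. Basu and M. A. Mathew, *Elementary action of classical groups on unimodular rows over monoid rings*, Transform. Groups (2024); arXiv:2410.07631.
2. S. M. Bhatwadekar and A. Roy, *Stability theorems for overrings of polynomial rings*, Invent. Math. 68 (1982), 117–127.
3. R. Elman, N. Karpenko and A. Merkurjev, *The Algebraic and Geometric Theory of Quadratic Forms*, Amer. Math. Soc., 2008.
4. D. Garg and A. Gupta, *On projective modules over graded $R$-subalgebras of $R[X,1/X]$*, arXiv preprint, June 2025.
5. A. Grothendieck, *Torsion homologique et sections rationnelles*, Séminaire Chevalley (1958), exposé 5.
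6. J. Gubeladze, *Unimodular rows over monoid rings*, Adv. Math. 337 (2018), 193–215.
7. Jebasingh R, *Invariance of Grothendieck–Witt groups under subintegral extensions and cancellation of quadratic spaces*, arXiv:2608.08012.
8. T. Y. Lam, *Serre's Problem on Projective Modules*, Springer, 2006.
9. H. Lindel, *Unimodular elements in projective modules*, J. Algebra 172 (1995), 301–319.
10. B. A. Magurn, W. van der Kallen and L. N. Vaserstein, *Absolute stable rank and Witt cancellation for noncommutative rings*, Invent. Math. 91 (1988), 525–542.
11. H. Matsumura, *Commutative Ring Theory*, Cambridge Univ. Press, 1989.
12. M. Ojanguren and I. Panin, *The Witt group of Laurent polynomials*, Enseign. Math. 47 (2001).
13. R. Parimala, *Cancellation of quadratic forms over polynomial rings*, Comm. Algebra 12 (1984), 229–238.
14. B. Plumstead, *The conjectures of Eisenbud and Evans*, Amer. J. Math. 105 (1983), 1417–1433.
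15. D. Quillen, *Projective modules over polynomial rings*, Invent. Math. 36 (1976), 167–171.
16. A. Roy, *Cancellation of quadratic forms over commutative rings*, J. Algebra 10 (1968), 286–298.
17. A. A. Suslin and V. I. Kopeiko, *Quadratic modules and orthogonal groups over polynomial rings*, Zap. Nauchn. Sem. LOMI 71 (1977), 216–250.
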